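# Uniform hyperbolicity of curve graphs by induction on distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that curve graphs, and arc and curve graphs, are Gromov hyperbolic with a constant independent of the surface. The new ingredient is an induction showing that sets which form slim triangles satisfy an additive distance estimate. Gromov's four-point inequality follows directly. No hyperbolicity criterion is quoted, and the proof uses no logarithmic estimate, quasi-geodesic or quasi-isometry.

## 1. Introduction

Let $S$ be a compact, connected, oriented surface of genus $g$ with $n$ boundary components. A simple closed curve is *essential* if it cuts off neither a disc nor an annulus. A properly embedded arc is *essential* if it does not cut off a disc.

The vertices of the graph $\mathcal{AC}(S)$ are the isotopy classes of essential arcs and curves. Two vertices are joined by an edge, of length one, if they have disjoint representatives. The *curve graph* $\mathcal C(S)$ is the subgraph spanned by the curves. The two graphs coincide when $n=0$.

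**Theorem.** *Suppose $3g-3+n\ge 2$, and let $X$ be $\mathcal C(S)$ or $\mathcal{AC}(S)$. Then $X$ is connected, and any four vertices satisfy*
$$
d(a,b)+d(x,y)\le \max\{\,d(a,x)+d(b,y),\ d(a,y)+d(b,x)\,\}+\Delta \tag{$*$}
$$
*with $\Delta=50$. Moreover, geodesic triangles in $X$ are $108$-slim: each side lies within distance $108$ of the union of the other two.*

This contains the three main results of Clay, Rafi and Schleimer [CRS]: uniform hyperbolicity of $\mathcal{AC}(S)$ for $n>0$, of $\mathcal C(S)$ for $n>0$, and of $\mathcal C(S)$ for closed $S$.

### Previous proofs

Masur and Minsky [MM1] proved that $\mathcal C(S)$ is hyperbolic. Uniformity was proved independently by Aougab [A], Bowditch [B], Clay–Rafi–Schleimer [CRS] and Hensel–Przytycki–Webb [HPW].

The simplest proofs I know of are that of [HPW], using unicorn arcs, and its variant for closed surfaces by Przytycki and Sisto [PS], using bicorn curves. Both first show, by a short surgery argument, that certain paths form slim triangles. The remaining task is to pass from these paths to the metric.

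- In [HPW] this is done by an argument of Hamenstädt [Ham]. An analysis of half-bigons shows that unicorn paths are almost closed under taking subpaths. Repeated bisection gives a logarithmic distance bound. A detour around the point farthest from a geodesic improves this bound to a constant. The argument is then repeated with quasi-geodesics to reach $\mathcal C(S)$.
- In [PS] it is done by quoting quasi-isometry invariance of hyperbolicity and the "guessing geodesics" criterion of Masur–Schleimer [MS, Theorem 3.15] and Bowditch [B, Proposition 3.1]. Both proofs of that criterion start from the logarithmic bound. The first then uses a theorem of Gilman resting on the subquadratic isoperimetric inequality. The second uses a farthest-point argument.

Geodesic triangles in $\mathcal C(S)$ are known to have a point within $17$ of all three sides [HPW]. Katayama and Kuno [KK] lowered this to $15$ for closed surfaces. I do not claim to improve these constants.

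### What is new

The new contribution is the proof of Lemma 1, which replaces the whole passage from slim paths to hyperbolicity by three short steps. It rests on the following observation. One use of slimness costs an error $h$, but we may use it to move an endpoint $h$ steps closer. The gain cancels the error, so the error does not accumulate and there is no logarithm to remove.

Lemma 1 is a four-point form of the guessing geodesics criterion, so we also obtain a simpler proof of that criterion. To my knowledge this proof is new. Its first step was suggested by the fact that surgery does not increase the distance to its target [CRS, §2.2].

The topology in Sections 3 and 4 is known. It is the elementary part of [HPW], without their subpath lemma, its half-bigon sublemma, or their centred-triangle lemma. We prove everything we use, apart from textbook facts about surfaces and geodesic representatives.

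## 2. From slim sets to the four-point inequality

**Lemma 1.** *Let $X$ be a graph, and let $h\ge1$ and $k\ge 0$ be integers. Suppose that for all vertices $a,b$ we are given a set of vertices $U(a,b)$ such that:*

- **(U1)** *$U(a,b)$ contains a sequence $a=u_0,\dots,u_m=b$ with $d(u_i,u_{i+1})\le h$;*
- **(U2)** *for every vertex $c$, each point of $U(a,b)$ is within $h$ of $U(a,c)\cup U(c,b)$;*
- **(U3)** *if $d(a,b)\le h$, each point of $U(a,b)$ is within $k$ of both $a$ and $b$.*

*Then $X$ is connected, and its vertices satisfy $(*)$ with $\Delta=4k+10h+2$.*

*Proof.* Connectivity follows from (U1).

**Step 1.** *If $u\in U(a,b)$, then $d(a,u)$ and $d(u,b)$ are at most $d(a,b)+k$.*

We induct on $\ell=d(a,b)$. For $\ell\le h$, use (U3). Otherwise choose $c$ with $d(a,c)=\ell-h$ and $d(c,b)=h$. By (U2), $u$ is within $h$ of some $v\in U(a,c)\cup U(c,b)$. We have
$$d(a,v)\le(\ell-h)+k,$$
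by induction if $v\in U(a,c)$, and by (U3) if $v\in U(c,b)$. Hence $d(a,u)\le \ell+k$. The same argument from the other end bounds $d(u,b)$.

**Step 2.** *If $u\in U(a,b)$, then $d(a,u)+d(u,b)\le d(a,b)+E$, where $E=2k+2h+1$.*

Let $a=c_0,\dots,c_\ell=b$ be a geodesic. Let $i$ be the least index such that $u$ is within $h$ of $U(a,c_i)$; the index $\ell$ has this property. If $i>0$, then $u$ is within $h$ of $U(c_{i-1},b)$, by (U2). So Step 1 gives
$$
d(a,u)\le i+k+h,\qquad d(u,b)\le(\ell-i+1)+k+h .
$$
These bounds also hold if $i=0$, the second by Step 1 for $U(a,b)$. Now add them.

**Step 3.** *The inequality $(*)$ holds with $\Delta=2E+6h=4k+10h+2$.*

Take $u_0,\dots,u_m\in U(a,b)$ as in (U1). Let $i$ be the greatest index such that $u_i$ is within $h$ of both $U(a,x)$ and $U(a,y)$; the index $0$ has this property.

If $i=m$, then $u_i=b\in U(y,b)$. If $i<m$, then after exchanging $x$ and $y$ if necessary, $u_{i+1}$ is not within $h$ of $U(a,y)$. By (U2) it is then within $h$ of $U(y,b)$. In either case there are $v\in U(a,x)$ and $w\in U(y,b)$ with $d(v,w)\le3h$. By Step 2,
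$$
\begin{aligned}
d(a,b)+d(x,y)&\le \big(d(a,v)+3h+d(w,b)\big)+\big(d(x,v)+3h+d(w,y)\big)\\
&\le d(a,x)+d(b,y)+2E+6h. \qquad\square
\end{aligned}
$$

## 3. Two facts about arcs

In this section $n\ge1$ and $3g-3+n\ge2$. Regard the boundary components as punctures, so that $S$ is a closed surface $\bar S$ with $n$ points removed and arcs run between punctures. A curve is then essential exactly when it bounds no disc in $\bar S$ containing at most one puncture. Call two essential arcs or curves *compatible* if their classes are equal or adjacent in $\mathcal{AC}(S)$.

Fix a complete hyperbolic metric of finite area on $S$, and represent each vertex by its geodesic. These geodesics are simple. Two distinct ones cross in finitely many points, and are disjoint if they are compatible.

Direct each geodesic arc $\alpha$ arbitrarily. For $p\in\alpha$, let $\alpha_p$ be the part of $\alpha$ from its initial puncture to $p$. If $\alpha_p\cap\beta_p=\{p\}$, then $\alpha_p\cup\beta_p$ is a simple arc, called a *unicorn* with *corner* $p$. It is essential, because a lift to $\mathbb H^2$ consists of two distinct geodesic rays from one point, and so has distinct ideal endpoints.

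Let $P(\alpha,\beta)$ consist of $\alpha$, $\beta$ and all their unicorns. This construction from [HPW] is a form of Hatcher's surgery [Hat].

**Lemma 2** ([HPW, §3]). *Let $\alpha,\beta,\gamma$ be geodesic arcs.*

1. *$P(\alpha,\beta)$ contains a sequence from $\alpha$ to $\beta$ whose consecutive terms are compatible.*
2. *Each element of $P(\alpha,\beta)$ is compatible with an element of $P(\alpha,\gamma)\cup P(\gamma,\beta)$.*

*Proof.* Two essential arcs that meet only in one or two common end segments are compatible. Indeed, we can push each such segment of the second arc off the first, to the side on which the second arc departs. We use this throughout.

(1) We may assume that $\alpha$ and $\beta$ cross. The first point of $\beta$ on $\alpha$ is the corner of a unicorn, which is compatible with $\alpha$.

Given a unicorn $u=\alpha_p\cup\beta_p$, follow $\beta$ beyond $p$ until it next meets $\alpha_p$, at a point $q$. Then $\alpha_q\cup\beta_q$ is a unicorn. It meets $u$ only in $\alpha_q$ and $\beta_p$, so it is compatible with $u$. If there is no such $q$, then $\beta$ meets $u$ only in $\beta_p$, so $\beta$ is compatible with $u$. The corner advances along $\beta$ at each step, so the process ends at $\beta$.

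(2) We may assume that $\gamma\ne\alpha,\beta$ and that the element is a unicorn $u=\alpha_p\cup\beta_p$. If $\gamma$ misses $u$, take $\gamma$. Otherwise let $q$ be the first point of $\gamma$ on $u$. By symmetry, assume $q\in\alpha_p$. Then $\alpha_q\cup\gamma_q$ is a unicorn in $P(\alpha,\gamma)$, and it meets $u$ only in $\alpha_q$. $\square$

**Lemma 3** (cf. [MM2, Lemma 2.2] and [HPW, §5]). *Let $X$ be $\mathcal C(S)$ or $\mathcal{AC}(S)$. There is a map $r$ from isotopy classes of essential arcs to vertices of $X$ such that:*

1. *$d(a,r(\alpha))\le1$ if the vertex $a$ is compatible with the arc $\alpha$;*
2. *$d(r(\alpha),r(\beta))\le2$ if the arcs $\alpha$ and $\beta$ are compatible.*

*Proof.* For $\mathcal{AC}(S)$, take $r(\alpha)=\alpha$. So let $X=\mathcal C(S)$.

Consider a connected graph $\Gamma\subset\bar S$ formed by $e\in\{1,2\}$ disjoint essential arcs and their $V$ endpoints. Let $N$ be a thin regular neighbourhood of $\Gamma$, and suppose that no component of $\partial N$ is essential. Then each of the $F$ components of $\partial N$ bounds a disc with at most one puncture. Such a disc contains no essential arc, so it lies outside $N$. Therefore
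$$
n\le V+F=2-2g+e .
$$
Since $V+F\ge2$, we get $2g\le e$. Since $3g-3+n\ge2$, we get $g+e\ge3$. Hence
$$
e=2,\qquad g=1,\qquad n=2,\qquad V=F=1. \tag{$\dagger$}
$$

In particular, for a single arc $\alpha$ some component of $\partial N$ is essential. Choose one to be $r(\alpha)$. A curve disjoint from $\alpha$ misses a thin enough $N$, which gives (1).

For (2), realize $\alpha$ and $\beta$ disjointly, and let $\Gamma$ be the closure of their union. If $\Gamma$ is disconnected, then $r(\alpha)$ and $r(\beta)$ are disjoint. Otherwise both lie inside $N$, and we are done if $\partial N$ has an essential component.

In the remaining case $(\dagger)$ holds, so $\Gamma$ consists of two loops on a torus that cross at their common vertex. The curves $r(\alpha)$ and $r(\beta)$ are parallel to these loops and cross once. The boundary of a neighbourhood of $r(\alpha)\cup r(\beta)$ bounds a disc containing both punctures. It is therefore an essential curve disjoint from both. $\square$

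## 4. Proof of the theorem

### Surfaces with boundary

First note that any two compatible vertices $a,b$, possibly equal, are compatible with a common arc. If one of them is an arc, take that arc. Otherwise follow a simple path from a puncture until just before it first meets $a\cup b$, go once around parallel to the curve reached, and return alongside the path. This arc misses $a\cup b$, and it is essential because the curve is.

For each vertex $a$ of $X$, choose a geodesic arc $\hat a$ compatible with $a$, taking $\hat a=a$ if $a$ is an arc. Put
$$
U(a,b)=\{a,b\}\cup r\big(P(\hat a,\hat b)\big).
$$
Lemmas 2 and 3 give (U1) and (U2) with $h=2$. We check (U3) with $k=7$.

Suppose $d(a,b)\le1$, and let $\gamma$ be a geodesic arc compatible with $a$ and $b$. Every element of $P(\hat a,\gamma)$ is compatible with $a$. Indeed, if $a$ is a curve then it misses $\hat a\cup\gamma$, and if $a$ is an arc then $P(\hat a,\gamma)=\{a,\gamma\}$. Likewise, every element of $P(\gamma,\hat b)$ is compatible with $b$. By Lemmas 2(2) and 3, each point of $U(a,b)$ is within $3$ of $a$ or $b$, and hence within $4$ of both.

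Suppose $d(a,b)=2$, and let $c$ be a common neighbour. By (U2) and the previous paragraph, each point of $U(a,b)$ is within $6$ of $c$, and hence within $7$ of both $a$ and $b$.

Lemma 1 now gives connectivity, and $(*)$ with $\Delta=4\cdot7+10\cdot2+2=50$.

### Closed surfaces

We use a standard embedding ([RS]; see also [HPW, §5]). Fix a hyperbolic metric on $S$, and a point $p$ on none of the countably many simple closed geodesics. Taking geodesic representatives and forgetting $p$ define maps
$$
\mathcal C(S)\longrightarrow\mathcal C(S\setminus\{p\})\longrightarrow\mathcal C(S).
$$
Both send adjacent vertices to equal or adjacent vertices, and their composite is the identity. So the first map preserves distances, and $\mathcal C(S)$ inherits connectivity and $(*)$ from $\mathcal C(S\setminus\{p\})$.

### Slim triangles

This is the usual translation between two definitions of hyperbolicity, included to record the constant. Every point of $X$ is within $1/2$ of a vertex, so $(*)$ holds for all points with $\Delta=54$.

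Let $z$ lie on the side $[a,b]$ of a geodesic triangle $abc$. Apply $(*)$ to $a,b,z,c$, using $d(a,b)=d(a,z)+d(z,b)$. After exchanging $a$ and $b$ if necessary, we get
$$
d(a,z)+d(z,c)\le d(a,c)+54 .
$$
If $d(a,z)\ge d(a,c)$, then $d(z,c)\le54$. Otherwise take $z'\in[a,c]$ with $d(a,z')=d(a,z)$. Then
$$
d(a,c)+d(z,z')\le\max\{d(a,z)+d(c,z'),\ d(a,z')+d(c,z)\}+54\le d(a,c)+108 .
$$
In both cases $z$ is within $108$ of $[a,c]$. This completes the proof. $\square$

## 5. Two remarks

Neither remark is needed for the theorem.

**The usual criterion.** In [MS] and [B], one assumes a diameter bound $D$ for $U(a,b)$ only when $d(a,b)\le1$. Applying (U2) at most $h-1$ times along a geodesic gives (U3) with $k=D+(h-1)(h+1)$. So Lemma 1 proves hyperbolicity under the usual hypotheses of the criterion.

**Bicorns.** For closed $S$, one can instead let $U(a,b)$ be the set of bicorn curves between $a$ and $b$. By [PS, §2], these sets satisfy (U1) and (U2) in $\mathcal C(S)$ with $h=2$. They satisfy (U3) with $k=2$, because a curve disjoint from $a\cup b$ misses every bicorn. Lemma 1 then gives $(*)$ with $\Delta=30$, and replaces both the quoted criterion and the use of quasi-isometry invariance in [PS].
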